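\documentclass{amsart}
\usepackage{amsmath,amssymb}

\DeclareMathOperator{\Env}{Env}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{On the Volume and the Multiplicity of Isolated Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the volume of isolated singularities with no bound on the index of the canonical divisor. If a normal isolated singularity of dimension $n$ and multiplicity $e$ has a non-zero log plurigenus, we show that its volume is at least $c(n)e^{-1/(n-1)}$, and that the exponent is optimal. The singularity need not be $\Q$-Gorenstein. We also prove that volumes satisfy the descending chain condition once the multiplicity is bounded, for quasi-homogeneous $\Q$-Gorenstein singularities of any fixed dimension and for all normal surface singularities.
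\end{abstract}

\maketitle

\section{Introduction}

Let $(X,0)$ be a normal isolated singularity of dimension $n\geqslant 2$. Boucksom, de Fernex and Favre \cite{BdFF} attach to it a volume $\Vol(X)$, which for surfaces is Wahl's number $-P^2$ \cite{Wahl}. Zhang \cite{Zhang} computes it on the log canonical modification when $X$ is $\Q$-Gorenstein. He deduces that the non-zero volumes of Gorenstein singularities are bounded below in each dimension. For surfaces, Ganter \cite{Gan} had proved a lower bound and the descending chain condition (DCC) when the numerical index is fixed.

These arguments rest on the discrepancies having bounded denominators. Some hypothesis is needed, since a quotient by a large group acting freely off $0$ has small volume. Such quotients also have large multiplicity $e(X)$, which suggests two problems.

\begin{description}
\item[Problem 1] Must a singularity of small positive volume have large multiplicity? If so, how large?
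\item[Problem 2] Do the volumes of singularities of bounded multiplicity satisfy the DCC?
\end{description}

We answer Problem 1 whenever one of the log plurigenera $\lambda_m(X)$ is non-zero. For $\Q$-Gorenstein $X$ this is exactly the condition $\Vol(X)>0$. Let $\nu_d>0$ be the least volume of a $d$-dimensional log canonical pair of general type with standard coefficients.

\begin{theorem}\label{intro-bound}(See Theorem \ref{bound})
If $X$ is a normal isolated singularity and $\lambda_m(X)\neq0$ for some $m$, then
$$\Vol(X)^{n-1}\cdot e(X)\geqslant \nu_{n-1}^{\,n}.$$
\end{theorem}

The exponent is optimal in every dimension. The constant is optimal for $n=2$, where $\nu_1=1/42$, and whenever Koll\'ar's conjectured value of $\nu_{n-1}$ is correct (Example \ref{sharp}).

Problem 2 is harder, because the discrepancies no longer lie in a discrete set. We show that the multiplicity controls the direction from which they can converge.

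\begin{theorem}\label{intro-dcc}(See Theorems \ref{DCC} and \ref{surfaces})
Fix $n$ and $e$. The volumes of the following singularities of multiplicity at most $e$ satisfy the DCC:
\begin{enumerate}
\item quasi-homogeneous $\Q$-Gorenstein isolated singularities of dimension $n$;
\item all normal surface singularities.
\end{enumerate}
\end{theorem}

For $n\geqslant3$ it follows that $e(X)\Vol(X)$ satisfies the DCC on all quasi-homogeneous $\Q$-Gorenstein isolated singularities (Corollary \ref{product}). For the volume $\Vol_\gamma$ defined by Kn\"oller's plurigenera, the lower bound involves neither the index nor the multiplicity.

\begin{theorem}(See Theorem \ref{bound})
Under the hypothesis of Theorem \ref{intro-bound}, $\Vol_\gamma(X)\geqslant n\,\nu_{n-1}$.
\end{theorem}

Neither problem is settled here in full. We do not prove the DCC in dimension at least three without a $\mathbb{C}^*$-action. We also give no lower bound for the non-$\Q$-Gorenstein singularities with $\Vol(X)>0$ and all $\lambda_m(X)=0$. For these, the inequality of Theorem \ref{intro-bound} is false (Example \ref{needed}).

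The closest earlier result with no bound on the index is due to Chen and Ishii \cite{CI}. It concerns $\Vol_\gamma=-K^2$ for surfaces, which they show satisfies the DCC and has least positive value $1/3$. For klt singularities, Han, Liu and Qi \cite{HLQ} prove the ACC for a different invariant, the normalized volume. As in \cite{Zhang}, our global input is the work of Hacon, M$^{\text{c}}$Kernan and Xu.

\section{Preliminaries}

We work over $\mathbb{C}$. Throughout, $X$ is a normal affine variety of dimension $n\geqslant2$ which is smooth away from a point $0$, and $d=n-1$. We write $R$ for its coordinate ring and $\fm$ for the ideal of $0$.

\subsection{Plurigenera and volumes}

Fix a log resolution $\pi:W\to X$ which is an isomorphism away from $0$. Let $E=\sum E_i$ be the reduced exceptional divisor. We may assume that $-\sum h_iE_i$ is $\pi$-ample for some integers $h_i>0$. The \textbf{log plurigenera} and \textbf{Kn\"oller's plurigenera} are
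$$\lambda_m(X)=\dim\frac{\cO_X(mK_X)}{\pi_*\cO_W(m(K_W+E))},\qquad
\gamma_m(X)=\dim\frac{\cO_X(mK_X)}{\pi_*\cO_W(mK_W)}.$$
Following \cite{Ful}, put $\Vol_\gamma(X)=\limsup n!\gamma_m/m^n$. If $X$ is $\Q$-Gorenstein, then $\Vol(X)=\lim n!\lambda_m/m^n$, and $\Vol(X)=0$ if and only if $X$ is log canonical \cite{BdFF}.

Let $F$ be a prime divisor over $X$, and let $\eta$ be a non-zero rational $m$-canonical form, where $m\in\mathbb{Z}$. We set
$$A_\eta(F)=\ord_F(\eta)+m,$$
the order being computed on a model containing $F$. This is additive in $\eta$, and it equals $\ord_F$ on functions.

By definition, $\Vol(X)=-\Env_{\mathcal X}(A_{\mathcal X/X})^n$, where $A_{\mathcal X/X}$ is the log discrepancy $b$-divisor. The coefficient of an exceptional divisor $F$ in $A_{\mathcal X/X}$ is $-b(F)$, where
$$b(F)=\inf\left\{A_s(F)/m \;\middle|\; m\geqslant1,\ 0\neq s\in H^0(X,\cO_X(-mK_X))\right\}.$$

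If ideals $\fa_t\subset R$ satisfy $\fm^t\subset\fa_t$ for all $t\geqslant 1$, then
\begin{equation}\label{mult}
e(X)\geqslant\limsup_{t\to\infty}\frac{\dim R/\fa_t}{t^n/n!}.
\end{equation}
For a component $F$ of $E$ and $\fa_t=\{g\mid\ord_F(g)\geqslant t\}$, the right hand side is denoted by $\vol(F)$.

\begin{lemma}\label{onedivisor}
If $F$ is a component of $E$ and $b(F)>0$, then $\Vol(X)\geqslant b(F)^n\vol(F)$.
\end{lemma}

\begin{proof}
The $b$-divisor $P=\Env_{\mathcal X}(A_{\mathcal X/X})$ is nef and non-positive, so its trace on $W$ is at most $-b(F)F$. By the Negativity Lemma \cite[Proposition 2.12]{BdFF}, $P\leqslant\overline{-b(F)F}$. Hence $P\leqslant b(F)\Env_{\mathcal X}(\overline{-F})$. The last envelope is the $b$-divisor of the graded sequence $\fa_\bullet$ of $F$, and its self-intersection is $-\vol(F)$ by \cite[Section 4.3 and Appendix A]{BdFF} and \cite[Theorem 3.8]{LM}. We conclude by the monotonicity of intersection numbers of nef $b$-divisors.
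\end{proof}

\subsection{Volumes of projective pairs}

The \textbf{standard coefficients} are $1$ and the numbers $1-1/p$ for integers $p\geqslant1$. By a \textbf{stable pair} we mean a normal projective log canonical pair $(S,B)$ with standard coefficients and $K_S+B$ ample.

\begin{theorem}\label{HMX}
Fix $d$.
\begin{enumerate}
\item The volumes $(K_S+B)^d$ of $d$-dimensional stable pairs satisfy the DCC. We denote the least one by $\nu_d$.
\item The $d$-dimensional stable pairs of volume at most a given constant are log birationally bounded.
\item Let $(\mathcal Z,\Delta)$ be projective with simple normal crossings over a smooth irreducible base, with coefficients in $[0,1]$. Then $\vol(K_{Z_t}+\Delta_t)$ is independent of $t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is in \cite[Theorem 1.3]{HMX14}. Part (2) follows from the effective birationality statement of that theorem and \cite[Theorem 3.1]{HMX13}. Part (3) is \cite[Theorem 1.8]{HMX13}.
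\end{proof}

On a smooth projective $d$-fold, the volume is differentiable on the big cone \cite{BFJ}. For a big class $M$, the function
$$\ell_M(D)=\frac1d\,\frac{\mathrm{d}}{\mathrm{d}s}\Big|_{s=0}\vol(M+sD)$$
is linear, is non-negative on effective classes, and satisfies $\ell_M(M)=\vol(M)$. Since $\vol^{1/d}$ is concave and homogeneous on the big cone, every big class $D$ satisfies
\begin{equation}\label{concave}
\vol(D)^{1/d}\vol(M)^{(d-1)/d}\leqslant\ell_M(D).
\end{equation}

\subsection{Limits of stable pairs}

The next lemma is a form of the limiting argument of \cite{Ale} and \cite[Section 5]{HMX13}. We include a proof of the version that we need.

\begin{lemma}\label{limit}
Let $(S_k,B_k)$ be $d$-dimensional stable pairs with bounded volumes $v_k$. After passing to a subsequence, there are a projective simple normal crossing family $(\mathcal Z,\Sigma)$ over a smooth irreducible base, fibers $Z_k$, and birational maps $Z_k\dashrightarrow S_k$ with the following properties.
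\begin{enumerate}
\item The components $F$ of $\Sigma$ have irreducible fibers, also denoted by $F$. They include the exceptional divisors of $Z_k\dashrightarrow S_k$ and the components of the strict transform of $B_k$.
\item Let $x_F^k=\coeff_F(B_k)$ if $F$ is a divisor on $S_k$, and let $x_F^k=1$ otherwise. Then $x_F^k$ is non-decreasing in $k$. Call its limit $x_F$.
\item On every $Z_k$, the divisor $M=K_{Z_k}+\sum x_FF$ has volume $v=\lim v_k$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with the family given by Theorem \ref{HMX}(2). After stratifying the base, resolving, making a base change and passing to a subsequence, we get a family $(\mathcal Z^0,\Sigma^0)$ satisfying (1) whose strata all have irreducible fibers. A toroidal divisor $w$ over $(Z^0_k,\Sigma^0)$ is specified by a stratum and a primitive vector of positive integer weights. This description does not depend on $k$. Let $|w|$ be the sum of the weights.

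Define $x^k_w$ as in (2), and put $c_k(w)=1-x^k_w$. By a diagonal argument we may assume that $c_k(w)$ converges to some $c(w)$ for every $w$. All these numbers lie in $\{1,\frac12,\frac13,\ldots\}\cup\{0\}$, which satisfies the ACC.

Write $w_0\preceq w$ if the two divisors have the same center, each weight of $w_0$ is at most the corresponding weight of $w$, and $c(w_0)\geqslant c(w)$. By Dickson's lemma there is a finite set $\Omega$ such that every $w$ satisfies $w_0\preceq w$ for some $w_0\in\Omega$. Let $\mathcal Z\to\mathcal Z^0$ be a sequence of blow-ups of strata extracting $\Omega$, and let $\Sigma$ be the reduced preimage of $\Sigma^0$. Then (1) holds, and (2) holds for a subsequence.

Every section of $m(K_{S_k}+B_k)$ gives a section of $mM$, so $v_k\leqslant\vol(M)$. For the other direction, fix a rational $\eps\in(0,1)$ and put
$$M_\eps=K_{Z_k}+\sum\max\{0,x_F-\eps\}F.$$
Let $\eta$ be a section of $mM_\eps$, with $m$ divisible. Thus $A_\eta(F)\geqslant m\min\{1,c(F)+\eps\}$ for each component $F$ of $\Sigma$. We claim that, once $k$ is large in terms of $\eps$ alone, $A_\eta(D)\geqslant mc_k(D)$ for every prime divisor $D$ on $S_k$.

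Regard $\eta$ as a section of $m(K_{Z^0_k}+\Sigma^0)$, with zero divisor $G$. Then $A_\eta(D)$ is $\ord_D(G)$ plus $m$ times the log discrepancy of $D$ for $(Z^0_k,\Sigma^0)$. If $D$ is not toroidal, this log discrepancy is at least $1$, and the claim holds. If $D=w$ is toroidal, then $A_\eta(w)\geqslant m\eps|w|$, which suffices when $|w|\geqslant1/\eps$. Only finitely many $w$ remain. For each of them choose $w_0\preceq w$ in $\Omega$. A monomial valuation increases with its weights, so
$$A_\eta(w)\geqslant A_\eta(w_0)\geqslant m\min\{1,c(w)+\eps\}\geqslant mc_k(w)$$
for large $k$. This proves the claim.

Hence $v_k\geqslant\vol(M_\eps)$ for large $k$. By Theorem \ref{HMX}(3), the volumes of $M$ and $M_\eps$ do not depend on $k$. Letting $\eps\to0$ gives (3).
\end{proof}

\section{$\Q$-Gorenstein Case}

\subsection{Quasi-homogeneous singularities}

Assume that $R=\bigoplus_{j\geqslant0}R_j$ is graded, that $R_0=\mathbb{C}$, and that the degrees which occur have no common factor. By \cite{Dem}, there is an ample $\Q$-Cartier $\Q$-divisor $L$ on $S=\Proj R$ such that $R_j=H^0(S,\cO_S(\lfloor jL\rfloor))$. Let $B=\sum(1-1/q_D)D$, where $q_D$ is the denominator of the coefficient of $D$ in $L$.

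Suppose that $X$ is $\Q$-Gorenstein and not log canonical. Then $(S,B)$ is klt, because $X$ is smooth away from $0$, and
$$K_S+B\sim_\Q aL$$
for some rational $a>0$; see \cite{Wat} and \cite[Sections 3.1 and 9.3]{Kol}. The weighted blow-up of $0$ is the log canonical modification. Its exceptional divisor is $S$, with different $B$ and log discrepancy $-a$. By \cite[Theorem 3.2]{Zhang}, and by \eqref{mult} applied to the ideals $R_{\geqslant t}$,
\begin{equation}\label{cone}
\Vol(X)=a^nL^d=a\,(K_S+B)^d,\qquad L^d\leqslant e(X).
\end{equation}

\begin{theorem}\label{DCC}
Fix $n\geqslant3$ and $e$. The volumes of the quasi-homogeneous $\Q$-Gorenstein isolated singularities of dimension $n$ and multiplicity at most $e$ satisfy the DCC.
\end{theorem}

\begin{proof}
We may restrict to singularities with $0<\Vol(X)\leqslant V$ for a fixed $V$. By \eqref{cone} and Theorem \ref{HMX}(1), it is enough to prove the DCC for the numbers $a$. Suppose that there are singularities $X_k$, with data $(S_k,B_k,L_k,a_k)$, such that $a_k$ is strictly decreasing. Put $v_k=(K_{S_k}+B_k)^d$. By \eqref{cone},
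$$v_k^n=\Vol(X_k)^dL_k^d\leqslant V^de,\qquad a_k^d=v_k/L_k^d\geqslant\nu_d/e.$$
So $a=\lim a_k$ is positive, and Lemma \ref{limit} applies. We use its notation, and we pass to subsequences freely.

\emph{Step 1: a linear form independent of $k$.} Let $\ell=\ell_M$. Each $\ell(F)$ can be computed by moving $x_F$ to one side within $[0,1]$. By Theorem \ref{HMX}(3), it does not depend on $k$. Neither does $\ell(K_{Z_k})$, since $\ell(M)=v$.

Pull back $K_{S_k}+B_k$ and $L_k$ to a common resolution and push them forward to $Z_k$. Call the results $P_k$ and $L'_k$. Then
$$a_kL_k'\sim_\Q P_k=K_{Z_k}+\sum y^k_FF,\qquad y^k_F\leqslant x_F.$$
We have $P_k\leqslant M$ and $\vol(P_k)\geqslant v_k$. Together with \eqref{concave}, this gives
\begin{equation}\label{below}
\ell(P_k)\leqslant v,\qquad\lim_k\ell(P_k)=v.
\end{equation}
Since $P_k$ is big, its degree with respect to a fixed relative polarization is positive. Hence the $y_F^k$ are bounded.

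\emph{Step 2: the integral part of $L'_k$.} The coefficients of $L'_k$ outside $\Sigma$ are integers, by Lemma \ref{limit}(1). So
$$L'_k=N_k+\sum\theta^k_FF,\qquad 0\leqslant\theta^k_F<1,$$
with $N_k$ integral. Identify the groups $H^2(Z_k,\mathbb{Z})$ by parallel transport, which preserves the classes of $K_{Z_k}$ and of each $F$. The class of $N_k$ is integral, and it is a combination of these classes with bounded coefficients. We may therefore assume that it is a fixed class $N$. Then
\begin{equation}\label{relation}
\ell(P_k)/a_k=\ell(N)+\sum\theta_F^k\,\ell(F).
\end{equation}
We may also assume that each sequence $(\theta^k_F)_k$ is either non-increasing or strictly increasing.

\emph{Step 3: if $\ell(F)>0$, then $(\theta_F^k)_k$ is not strictly increasing.} Suppose that it increases strictly to $\theta$. Choose integers $p$ and $q\geqslant1$ and a real number $\eps$ with
$$0\leqslant p-q\theta<\eps,$$
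such that $\sigma=\eps/q$ satisfies $a_1\sigma\ell(F)\leqslant v$. For large $k$ we have $0<p-q\theta^k_F\leqslant\eps$. Fix such a $k$, and let $R$ be the ring of $X_k$. View a non-zero $g\in R_j$ as a rational function on $Z_k$, and define
$$\mu(g)=\ord_F(g)+j\coeff_F(L'_k),\qquad w(g)=q\mu(g)+(p-q\theta^k_F)j.$$
Here $\mu(g)\geqslant0$, so $w(g)>0$ when $j>0$. On the other hand,
$$w(g)=q\bigl(\ord_F(g)+j\coeff_F(N_k)\bigr)+pj$$
is an integer. Thus $w\geqslant1$ on the homogeneous elements of $\fm$. As $w$ is additive on products, the homogeneous elements with $w\geqslant t$ span an ideal $\fa_t$ containing $\fm^t$.

If $j\leqslant t/(2\eps)$, every $g\in R_j\cap\fa_t$ satisfies $q\mu(g)\geqslant t-\eps j\geqslant\eps j$. So $g$ is a section of $\lfloor j(L'_k-\sigma F)\rfloor$, and
$$\dim R_j/(R_j\cap\fa_t)\geqslant\bigl(L_k^d-\vol(L'_k-\sigma F)\bigr)\frac{j^d}{d!}+o(j^d).$$
Summing over $j\leqslant t/(2\eps)$ and using \eqref{mult}, we get
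$$e\geqslant(2\eps)^{-n}\bigl(L_k^d-\vol(L'_k-\sigma F)\bigr).$$
By \eqref{concave},
$$a_k^d\vol(L'_k-\sigma F)\leqslant\vol(M-a_k\sigma F)\leqslant v\Bigl(1-\frac{a_k\sigma\ell(F)}{v}\Bigr)^d\leqslant v-a_k\sigma\ell(F).$$
Hence $e\geqslant(2\eps)^{-n}a_k^{-d}\bigl(v_k-v+a_k\sigma\ell(F)\bigr)$. Letting $k\to\infty$, we obtain
\begin{equation}\label{blowup}
e\geqslant\frac{\ell(F)}{2^na^{d-1}}\cdot\frac1{q\,\eps^{d}}.
\end{equation}

If $\theta$ is rational, take $p/q=\theta$ and let $\eps\to0$. If $\theta$ is irrational, its continued fraction gives arbitrarily large $q$ with $0<p-q\theta<1/q$. Taking $\eps=1/q$ makes the last factor in \eqref{blowup} equal to $q^{d-1}$, which is unbounded because $d\geqslant2$. In both cases \eqref{blowup} is violated.

\emph{Step 4: conclusion.} By Step 3, the right hand side of \eqref{relation} is non-increasing in $k$. By \eqref{below}, its limit is $v/a$, and
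$$v/a\leqslant\ell(P_k)/a_k\leqslant v/a_k.$$
Thus $a_k\leqslant a$, a contradiction.
\end{proof}

\begin{corollary}\label{product}
Fix $n\geqslant3$. The numbers $e(X)\Vol(X)$ satisfy the DCC as $X$ runs over all quasi-homogeneous $\Q$-Gorenstein isolated singularities of dimension $n$.
\end{corollary}

\begin{proof}
If $\Vol(X)>0$, then \eqref{cone} gives $(e(X)\Vol(X))^d\geqslant\nu_d^{\,n}e(X)^{d-1}$. So $e(X)$ is bounded along a decreasing sequence, and is constant along a subsequence. Now apply Theorem \ref{DCC}.
\end{proof}

\subsection{Surface singularities}

With Mumford's pullback, every normal surface can be treated as if it were $\Q$-Gorenstein, and no grading is needed. The idea of comparing graphs by lengthening strings of $(-2)$-curves is taken from \cite{CI}.

\begin{theorem}\label{surfaces}
The volumes of the normal surface singularities of multiplicity at most $e$ satisfy the DCC.
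\end{theorem}

\begin{proof}
Assume that $0<\Vol(X)\leqslant V$. Let $Y\to X$ be the log canonical modification, with exceptional curves $\Gamma_i$, and let $\Gamma=\sum\Gamma_i$. The numbers $\chi_i=(K_Y+\Gamma)\cdot\Gamma_i$ are volumes of one-dimensional stable pairs.

Let $Y'\to Y$ be the minimal resolution, and let $E'$ be the reduced fiber of $Y'$ over $0$. It is a nodal curve. By \cite[Theorem 4.15]{KM}, over a singular point of $Y$ there is a chain of curves of self-intersection at most $-2$ which meets $\Gamma$ at one end. The other end is free, or meets $\Gamma$, or carries two extra $(-2)$-curves, which we call leaves.

For $D=\sum x_CC$ supported on $E'$, and with $\beta_C=-C\cdot E'$, we have
\begin{equation}\label{energy}
-D^2=\sum_C\beta_Cx_C^2+\sum_{\{C,C'\}}(C\cdot C')(x_C-x_{C'})^2.
\end{equation}
Let $P$ be the exceptional $\Q$-divisor on $Y'$ numerically equivalent to the pullback of $K_Y+\Gamma$. Then $\Vol(X)=-P^2$ and $P\cdot D=\sum\chi_ix_{\Gamma_i}$. Since $(D+P)^2\leqslant0$,
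\begin{equation}\label{variational}
\Vol(X)=\max_D\Bigl(2\sum\chi_ix_{\Gamma_i}+D^2\Bigr).
\end{equation}

Let $Z=\sum z_CC$, where $z_C=\ord_C(\fm)\geqslant1$. Then $-Z^2\leqslant e$, and the Cauchy--Schwarz inequality gives $(\sum\chi_iz_{\Gamma_i})^2\leqslant Ve$. So the number of curves $\Gamma_i$, the $\chi_i$ and the $z_{\Gamma_i}$ are bounded. A singular point of $Y$ or of $\Gamma$ contributes at least $1/2$ to the different on each branch through it. Hence the number of such points is bounded, and the $\beta_{\Gamma_i}$ are bounded below.

Now apply \eqref{energy} to $Z$. A curve $C$ in a chain has $\beta_C\geqslant-C^2-2$, unless it carries the two leaves, in which case $\beta_C=-C^2-3$. Each such leaf $C'$ contributes $z_{C'}^2+(z_C-z_{C'})^2\geqslant z_C^2/2$. Therefore
$$e\geqslant\sum_i\beta_{\Gamma_i}z_{\Gamma_i}^2+\sum_{C\text{ in a chain}}(-C^2-2).$$
It follows that there are finitely many possible intersection matrices, up to the lengths of the strings of $(-2)$-curves in the chains.

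Given a sequence $X_k$, pass to a subsequence whose matrices differ only in these lengths. We may assume that each length is constant, or is positive and increasing, and that each $\chi_i$ is non-decreasing. The graph of $X_{k+1}$ is then obtained from that of $X_k$ by inserting $(-2)$-curves into edges. An inserted curve has $\beta=0$. Extend a divisor $D$ by giving each inserted curve the coefficient of one of its neighbors. By \eqref{energy} this does not change $D^2$, so \eqref{variational} gives $\Vol(X_k)\leqslant\Vol(X_{k+1})$.
\end{proof}

\section{Non-$\Q$-Gorenstein Case}

Now $X$ is any normal isolated singularity. In place of a log canonical modification, we use a single divisor on which the pluricanonical forms have many residues. For a component $F$ of $E$, put
$$V_m(F)=\frac{\{\eta\in H^0(X,\cO_X(mK_X))\mid A_\eta(F)\geqslant0\}}{\{\eta\in H^0(X,\cO_X(mK_X))\mid A_\eta(F)>0\}}.$$

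\begin{lemma}\label{residues}
Suppose that some $\lambda_m(X)$ is non-zero. Then there is a component $F$ of $E$ such that $\dim V_m(F)\geqslant\nu_d\,m^d/d!+o(m^d)$ as $m$ runs over the multiples of some positive integer $m_0$.
\end{lemma}

\begin{proof}
Choose $\eta\in H^0(X,\cO_X(mK_X))$ with $A_\eta(E_i)<0$ for some $i$. We have
$$m(K_W+E)\sim G+\sum A_\eta(E_i)E_i,$$
where $G$ is effective with no exceptional component. Let $t>0$ be the maximum of the numbers $-A_\eta(E_i)/h_i$, and let $F$ be a component which attains it. Adding and subtracting $t\sum h_iE_i$ shows that $K_W+E$ is $\Q$-linearly equivalent to the sum of a $\pi$-ample divisor and an effective divisor $N$ not containing $F$.

Put $\Delta=F+(1-1/p)(E-F)$ with $p$ large. Then still $K_W+\Delta\sim_\Q H+N$ with $H$ $\pi$-ample. For small rational $\eps>0$, the pair $(W,\Delta+\eps N)$ is plt. Take a rational $0<\delta\ll\eps$ and a general effective $H'\sim_\Q\eps H+\delta F$. Then $(W,\Delta-\delta F+\eps N+H')$ is klt, and its log canonical divisor is $\Q$-linearly equivalent to $(1+\eps)(K_W+\Delta)$.

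By the finite generation of canonical algebras of klt pairs \cite{BCHM}, the pair $(W,\Delta)$ has a log canonical model $(Y,\Delta_Y)$ over $X$. The divisor $F$ is not contracted on $Y$, because $H$ is $\pi$-ample and $N$ does not contain $F$. Let $F_Y$ be its image.

The coefficients of $\Delta_Y$ are standard, and $F_Y$ has coefficient one. By adjunction \cite[Sections 3.3 and 4.1]{Kol}, the normalization of $F_Y$ with its different is a stable pair. Hence $(K_Y+\Delta_Y)^d\cdot F_Y\geqslant\nu_d$. For large and divisible $m$, every section of $m(K_Y+\Delta_Y)|_{F_Y}$ extends to $Y$ by Serre vanishing. A section on $Y$ is an $m$-canonical form $\eta$ on $X$ with $A_\eta(F)\geqslant0$, and it vanishes on $F_Y$ exactly when $A_\eta(F)>0$. The lemma follows.
\end{proof}

We now turn forms into functions by multiplying them by an anti-pluricanonical section. The same device underlies the comparison of volumes in \cite{Ful}.

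\begin{theorem}\label{bound}
If some $\lambda_m(X)$ is non-zero, then
$$\Vol(X)^{n-1}e(X)\geqslant\nu_{n-1}^{\,n}\qquad\text{and}\qquad\Vol_\gamma(X)\geqslant n\,\nu_{n-1}.$$
\end{theorem}

\begin{proof}
Let $F$ and $m_0$ be as in Lemma \ref{residues}. Put $\fa_j=\{g\in R\mid\ord_F(g)\geqslant j\}$ and $G_j=\fa_j/\fa_{j+1}$. The values of $\ord_F$ on $R$ generate $\mathbb{Z}$. So there is $j_0$ such that each $j\geqslant j_0$ is the order of some $g_j\in R$. In particular, $\dim G_{j'}\geqslant\dim G_j$ whenever $j'\geqslant j+j_0$.

Let $s$ be a non-zero section of $\cO_X(-mK_X)$, with $m$ a multiple of $m_0$, and put $\beta=A_s(F)/m$. Multiplication by $s^l$ gives an injection
$$V_{lm}(F)\longrightarrow G_{lm\beta}$$
for every $l\geqslant1$. Since $\dim G_j\leqslant1$ for $j\leqslant0$, we must have $\beta>0$. We conclude that
$$\dim G_j\geqslant\frac{\nu_d}{\beta^d}\cdot\frac{j^d}{d!}+o(j^d)$$
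as $j\to\infty$. Summing over $j$ gives $\beta^d\vol(F)\geqslant\nu_d$. Taking the infimum over $s$, we get
$$b(F)^d\vol(F)\geqslant\nu_d.$$
As $\vol(F)\leqslant e(X)$ by \eqref{mult}, the number $b(F)$ is positive. By Lemma \ref{onedivisor},
$$\Vol(X)^de(X)\geqslant b(F)^{nd}\vol(F)^{d+1}=\bigl(b(F)^d\vol(F)\bigr)^n\geqslant\nu_d^{\,n}.$$

For the second inequality, lift a basis of $V_m(F)$ to forms on $X$, and multiply these by the functions $g_j$ with $j_0\leqslant j<m$. Every non-trivial linear combination $\eta$ of the products has $A_\eta(F)<m$, so it is not a regular form on $W$. Hence $\gamma_m(X)\geqslant(m-j_0)\dim V_m(F)$, and $\Vol_\gamma(X)\geqslant n\,\nu_d$.
\end{proof}

\begin{corollary}
Let $\phi:(X',0)\to(X,0)$ be a finite surjective morphism of normal isolated singularities, and suppose that some $\lambda_m(X)$ is non-zero. Then
$$(\deg\phi)^{n-1}\leqslant\nu_{n-1}^{-n}\,\Vol(X')^{n-1}e(X).$$
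\end{corollary}

\begin{proof}
By \cite[Theorem A]{BdFF}, $\Vol(X')\geqslant\deg\phi\cdot\Vol(X)$. Now apply Theorem \ref{bound}.
\end{proof}

\subsection{Cone singularities}

We finish with two examples. The first shows that the exponent in Theorem \ref{intro-bound} is optimal, and that the bound on the multiplicity cannot be dropped from Theorem \ref{intro-dcc}.

\begin{example}\label{sharp}
Let $s_0,\ldots,s_n$ be the first $n+1$ terms of Sylvester's sequence $2,3,7,43,\ldots$, and let $u$ be their product. Let
$$R=\mathbb{C}[x_0,\ldots,x_n]/(x_0^{s_0}+\cdots+x_n^{s_n}),\qquad\deg x_i=u/s_i.$$
In the notation of \eqref{cone}, $a=1$ and $L^d=v$, where $v=u^{-d}$. Koll\'ar's conjecture predicts that $v=\nu_d$.

For $k\equiv1\pmod u$, let $X_k=\Spec\bigoplus_jR_{kj}$, with maximal ideal $\fm_k$. It is the quotient of $\Spec R$ by a cyclic group of order $k$ acting freely off $0$. Thus $\Vol(X_k)=v/k$ and $e(X_k)=e(\fm_kR)/k$.

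Fix a non-zero $h\in R_c$ with $c\equiv1\pmod u$, and let $\fq=(x_0^{s_0},\ldots,x_n^{s_n})$. Then $e(\fq)=u^nv$, and for $k>c$,
$$\fm_kR\supset\fq^{(k-c)/u}\cdot\bigl((h)+\fq^k\bigr).$$
The first factor has multiplicity $(k-c)^nv$, and the second has multiplicity $O(k^d)$. The Minkowski inequality $e(IJ)^{1/n}\leqslant e(I)^{1/n}+e(J)^{1/n}$ gives $e(X_k)\leqslant(1+o(1))k^dv$. Also $e(X_k)\geqslant k^dv$ by \eqref{cone}. Therefore
$$\Vol(X_k)\to0\qquad\text{and}\qquad\Vol(X_k)^{n-1}e(X_k)\to v^n.$$
\end{example}

The second example shows that the hypothesis on $\lambda_m$ cannot be weakened to $\Vol(X)>0$.

\begin{example}\label{needed}
Let $C$ be a smooth plane quartic and $S=C\times\mathbb{P}^1$. Let $X_k$ be the cone over $S$ with respect to $H=kK_C\boxtimes\cO(1)$, so that $e(X_k)=H^2=8k$. Let $F$ be the exceptional divisor of the blow-up of the vertex.

The divisor $-mK_S+jH$ has sections only if $j\geqslant m/k$. So $b(F)\geqslant1/k$, and $\Vol(X_k)\geqslant8/k^2$ by Lemma \ref{onedivisor}. On the other hand, $-K_S+H/k$ is semiample. Taking as boundary the cone over a general member with small coefficients, \cite[Proposition 4.4]{Zhang} gives $\Vol(X_k)\leqslant k^{-3}H^2=8/k^2$. Hence $\Vol(X_k)>0$, while
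$$\Vol(X_k)^2e(X_k)=512/k^3\to0.$$
\end{example}

\begin{thebibliography}{Watanabe81}

\bibitem[Alexeev94]{Ale} V. Alexeev, \textit{Boundedness and $K^2$ for log surfaces}. Internat. J. Math. \textbf{5} (1994), 779--810.

\bibitem[BCHM10]{BCHM} C. Birkar, P. Cascini, C. Hacon, J. M$^{\text{c}}$Kernan, \textit{Existence of minimal models for varieties of log general type}. J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[BdFF12]{BdFF} S. Boucksom, T. de Fernex, C. Favre, \textit{The volume of an isolated singularity}. Duke Math. J. \textbf{161} (2012), 1455--1520.

\bibitem[BFJ09]{BFJ} S. Boucksom, C. Favre, M. Jonsson, \textit{Differentiability of volumes of divisors and a problem of Teissier}. J. Algebraic Geom. \textbf{18} (2009), 279--308.

\bibitem[CI98]{CI} H. Chen, S. Ishii, \textit{On $-K^2$ for normal surface singularities}. arXiv:math/9803047.

\bibitem[Demazure88]{Dem} M. Demazure, \textit{Anneaux gradu\'es normaux}. Introduction \`a la th\'eorie des singularit\'es II, Hermann, Paris, 1988, 35--68.

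\bibitem[Fulger11]{Ful} M. Fulger, \textit{Local volumes on normal algebraic varieties}. arXiv:1105.2981.

\bibitem[Ganter96]{Gan} F. M. Ganter, \textit{Properties of $-P\cdot P$ for Gorenstein surface singularities}. Math. Z. \textbf{223} (1996), 411--419.

\bibitem[HLQ24]{HLQ} J. Han, J. Liu, L. Qi, \textit{ACC for local volumes}. arXiv:2408.15090.

\bibitem[HMX13]{HMX13} C. Hacon, J. M$^{\text{c}}$Kernan, C. Xu, \textit{On the birational automorphisms of varieties of general type}. Ann. of Math. \textbf{177} (2013), 1077--1111.

\bibitem[HMX14]{HMX14} C. Hacon, J. M$^{\text{c}}$Kernan, C. Xu, \textit{ACC for log canonical thresholds}. Ann. of Math. \textbf{180} (2014), 523--571.

\bibitem[KM98]{KM} J. Koll\'ar, S. Mori, \textit{Birational geometry of algebraic varieties}. Cambridge Tracts in Mathematics \textbf{134}, Cambridge University Press, 1998.

\bibitem[Kollar13]{Kol} J. Koll\'ar, \textit{Singularities of the minimal model program}. Cambridge Tracts in Mathematics \textbf{200}, Cambridge University Press, 2013.

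\bibitem[LM09]{LM} R. Lazarsfeld, M. Musta\c{t}\u{a}, \textit{Convex bodies associated to linear series}. Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 783--835.

\bibitem[Wahl90]{Wahl} J. Wahl, \textit{A characteristic number for links of surface singularities}. J. Amer. Math. Soc. \textbf{3} (1990), 625--637.

\bibitem[Watanabe81]{Wat} K.-i. Watanabe, \textit{Some remarks concerning Demazure's construction of normal graded rings}. Nagoya Math. J. \textbf{83} (1981), 203--211.

\bibitem[Zhang13]{Zhang} Y. Zhang, \textit{On the volume of isolated singularities}. arXiv:1301.6121.

\end{thebibliography}
\end{document}
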